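\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Pu}{\mathbb{P}_{u}}
\newcommand{\Pf}{\mathbb{P}_{\mathrm{fin}}}
\newcommand{\At}{\mathrm{At}(\mathcal{L})}
\newcommand{\Op}{\mathrm{Op}(\mathcal{L})}
\newcommand{\OpH}{\mathrm{OpHorn}(\mathcal{L})}

\begin{document}

\title{Definability of functions and relations with a single ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cL\subseteq\cL'$ be first order languages and let $\cK$ be a class of
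$\cL'$-structures. Campercholi and Vaggione gave semantical conditions for a
relation or function of $\cK$ to be definable by an $\cL$-formula of each of
eight syntactical forms. We prove all the cases by one short argument, which
chooses a single ultrafilter. The conditions stated for the two Horn forms
turn out to be sufficient but not necessary, and our argument gives the exact
ones. We also prove the Baker-Pixley Theorem for classes with one application
of Zorn's lemma.
\end{abstract}

\section*{Introduction}

Let $\cL\subseteq\cL'$ be first order languages, $\cK$ a class of
$\cL'$-structures and $R\in\cL'-\cL$ a relation symbol. An $\cL$-formula
$\varphi(\vec x)$ \emph{defines} $R$ \emph{in} $\cK$ when
\[
\cK\vDash\varphi(\vec x)\leftrightarrow R(\vec x),
\]
and a formula defines a tuple of functions $\vec f$ when it defines the graph
$\vec f(\vec x)=\vec z$. Three independent restrictions can be placed on an
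existential defining formula. It may be required to be
\begin{itemize}
\item open,
\item positive,
\item Horn.
\end{itemize}
This gives eight sets of formulas. The main result of Campercholi and Vaggione
\cite[Theorems 1, 3, 7, 9, 11, 13, 22 and 23]{cv} describes definability by
each of these sets in terms of maps between ultraproducts. Its antecedents are
the \L o\'s-Tarski and homomorphism preservation theorems and, for a single
finite structure, results of Krasner \cite{kr} and Geiger \cite{ge}.

The only treatment of the whole result that we know is that of \cite{cv}, which
proceeds by cases. The open cases use compactness twice, once to shorten a
conjunction and once to shorten a disjunction. The existential cases need in
addition a lemma producing maps into ultrapowers, and hence iterated
ultraproducts. The two positive Horn cases also involve commuting ultraproducts
with direct products.

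We replace these steps by one construction. We take the elements of a direct
product as variables, and write down a candidate definition for each finite set
of atomic or negated atomic formulas in them. If every candidate fails, one
ultrafilter assembles the failures into the domain, the codomain and the map
that contradict the semantical condition. The map is total because every
element of a quotient of the product already has a name. Thus the existential
cases cost no more than the open ones. The only substantial result we use is
\L o\'s's theorem.

Several ingredients are classical. Indexing an ultraproduct by finite sets of
formulas comes from the proof of compactness in \cite{fms}. The open case of
Lemma \ref{horn} is the argument of McKinsey \cite{mc} and Horn \cite{ho}, and
its positive case is the product argument also used in \cite{cv}.

In Section 2 we prove the result for relations and functions, including the
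versions without ultraproducts (Theorem \ref{main} and Corollary
\ref{functions}). We then compare our statement with those of \cite{cv}. Two of
the latter need a correction (Remark \ref{counter}). Section 3, which is
independent of Section 2, gives a short proof of the Baker-Pixley Theorem for
classes (Theorem \ref{bp}). This covers both generalizations of that theorem in
\cite{cv}.

\section{Notation}

Structures are non-empty, relation symbols have positive arity, and equations
count as atomic formulas. We write $\bA_{\cL}$ for the $\cL$-reduct of $\bA$
and $\leq$ for the substructure relation. The classes $\Pu(\cK)$ and $\Pf(\cK)$
consist of the ultraproducts and of the non-empty finite direct products of
members of $\cK$.

A \emph{literal} is an atomic formula or the negation of one. A \emph{Horn
clause} is a disjunction of literals of which at most one is atomic. As in
\cite{cv}, $\At$, $\Op$ and $\OpH$ are the sets of atomic formulas, of open
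formulas and of finite conjunctions of Horn clauses. The prefixes $\bigwedge$,
$\bigvee$ and $\exists$ stand for finite non-empty conjunctions, finite
non-empty disjunctions and possibly empty strings of existential quantifiers.
Throughout, $S$ is one of the sets below, and we call it \emph{open},
\emph{positive} or \emph{Horn} according to its place in the table.
\[
\begin{array}{l|ll}
 & \text{open} & \text{not open}\\ \hline
\text{not positive, not Horn} & \Op & [\exists\Op]\\
\text{positive, not Horn} & [\bigvee\bigwedge\At] & [\exists\bigvee\bigwedge\At]\\
\text{not positive, Horn} & \OpH & [\exists\OpH]\\
\text{positive, Horn} & [\bigwedge\At] & [\exists\bigwedge\At]
\end{array}
\]
Each of the three properties has a semantical counterpart. An \emph{$S$-map}
from $\bA$ to $\bB$ is a homomorphism $\sigma:\bA_0\to\bB_{\cL}$, with
$\bA_0\leq\bA_{\cL}$, such that
\begin{itemize}
\item $\bA_0=\bA_{\cL}$ if $S$ is not open,
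\item $\sigma$ is an embedding if $S$ is not positive.
\end{itemize}
It \emph{preserves} $R$ if $\sigma(\vec a)\in R^{\bB}$ for every tuple
$\vec a\in R^{\bA}$ from $A_0$. Finally, we put $\cK^{*}=\Pf(\cK)$ if $S$ is
Horn, and $\cK^{*}=\cK$ otherwise.

A \emph{point} is a pair $(\bA,\vec a)$ with $\vec a\in A^n$. Products of
points are formed coordinatewise, so $\Pf(\cP)$ and $\cP^{*}$ make sense for a
class of points $\cP$. A formula $\varphi(\vec x)$ \emph{holds on} $\cP$ if
$\bA\vDash\varphi(\vec a)$ for all $(\bA,\vec a)\in\cP$. When we say that one
formula \emph{implies} another, we mean in all structures.

We use \L o\'s's theorem without mention: a formula is true in an ultraproduct
iff the set of coordinates at which it is true belongs to the ultrafilter
(see \cite{ck}).

\section{Definability by open and existential formulas}

We begin with a finite combinatorial lemma, needed only when $S$ is Horn.

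\begin{lemma}
\label{horn}Let $\cP$ be a non-empty class of points, let
$\psi(\vec x,\vec y)\in\Op$, and suppose that $\exists\vec y\,\psi$ holds on
$\Pf(\cP)$. Then there is a formula $\theta(\vec x)$ which holds on $\cP$ and
implies $\exists\vec y\,\psi$, and it can be chosen as follows.
\begin{enumerate}
\item[(a)] If $\psi=\delta_1\vee\dots\vee\delta_k$ with each
$\delta_j\in[\bigwedge\At]$, as one of the $\exists\vec y\,\delta_j$.
\item[(b)] If $\vec y$ is empty, in $\OpH$.
\item[(c)] In any case, in $[\exists\OpH]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). If each $\exists\vec y\,\delta_j$ failed at some $p_j\in\cP$, all of them
would fail at $p_1\times\dots\times p_k$, since projections are homomorphisms.

For the other parts, let $\Gamma$ consist of $x_1=x_1$ and the atomic
subformulas of $\psi$. The \emph{pattern} of a tuple is the set of members of
$\Gamma$ that it satisfies. The pattern determines the truth value of $\psi$,
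and the pattern of a tuple in a product is the intersection of the patterns of
its coordinates.

(b). Let $\theta$ be the conjunction of those clauses $\lnot\bigwedge G$ and
$\bigwedge G\to\beta$, with $\emptyset\neq G\subseteq\Gamma$ and
$\beta\in\Gamma$, which hold on $\cP$. Let $q$ be a point satisfying $\theta$,
and let $G$ be its pattern. The clauses $\lnot\bigwedge G$ and
$\bigwedge G\to\beta$, for $\beta\in\Gamma-G$, fail at $q$, so each fails at
some point of $\cP$. The product of these points has pattern exactly $G$. It
satisfies $\psi$, and therefore so does $q$.

(c). For $p=(\bA,\vec a)\in\cP$ let $W(p)$ be the set of patterns of the tuples
$(\vec a,\vec c)$ in $\bA$. Let $W(p_1),\dots,W(p_r)$ be the distinct values of
$W$, and say that $p$ has \emph{kind} $j$ if $W(p)=W(p_j)$. For each non-empty
$J\subseteq\{1,\dots,r\}$ take a new copy $\vec y_J$ of $\vec y$, and a witness
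$\vec c_J$ for $\exists\vec y\,\psi$ at $\prod_{j\in J}p_j$. Extend each point
of $\cP$, say of kind $j$, by values for all the $\vec y_J$. If $j\in J$,
choose a value giving the pattern that the $j$-th coordinate of $\vec c_J$
gives at $p_j$. Otherwise choose any value.

Consider a finite product of extended points, and let $J$ be the set of kinds
of its factors. There $\vec y_J$ gives the same pattern as $\vec c_J$, since
the same sets are being intersected. So $\bigvee_J\psi(\vec x,\vec y_J)$ holds
on all such products. By (b) it is implied by an open Horn formula that holds
on the extended points. Quantifying the $\vec y_J$ existentially in that
formula gives $\theta$.
\end{proof}

\begin{theorem}
\label{main}Let $\cK$ be a class of $\cL'$-structures, let $R\in\cL'-\cL$ be an
$n$-ary relation symbol, and let $S$ be any of the eight sets. If $S$ is
positive, assume that $R$ is non-empty in some member of $\cK$. The following
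are equivalent:
\begin{enumerate}
\item[(1)] Some formula in $S$ defines $R$ in $\cK$.
\item[(2)] For all $\bA\in\Pu(\cK^{*})$ and $\bB\in\Pu(\cK)$, every $S$-map
from $\bA$ to $\bB$ preserves $R$.
\end{enumerate}
Moreover, both occurrences of $\Pu$ can be deleted from (2) in either of these
cases:
\begin{enumerate}
\item[(a)] $S$ is open, and the $n$-generated substructures of the
$\cL$-reducts of members of $\cK$ are finite and fall into finitely many
isomorphism types.
\item[(b)] $S$ is not open, and the members of $\cK$ are finite and fall into
finitely many isomorphism types.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $\varphi\in S$ define $R$ in $\cK$. An existential
Horn formula true at each factor of a product is true at the product, with
witnesses chosen coordinatewise. Hence $R\to\varphi$ is valid in $\cK^{*}$, and
so in $\bA$. Also $\varphi\to R$ is valid in $\bB$. Since $S$-maps preserve the
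formulas of $S$, they preserve $R$.

(2)$\Rightarrow$(1). Let $\cP=\{(\bA,\vec a):\bA\in\cK,\ \vec a\in R^{\bA}\}$.
If $\cP$ is empty, then $S$ is not positive and $x_1\neq x_1$ defines $R$.
Otherwise choose a non-empty family $(\bA_i,\vec a_i)$, $i\in I$, of points of
$\cP^{*}$ such that
\begin{enumerate}
\item[(i)] every existential $\cL$-formula that holds on the family holds on
$\cP^{*}$.
\end{enumerate}
It is enough to pick one counterexample for each formula that has one.

Our variables are $x_1,\dots,x_n$ and, if $S$ is not open, a variable $y_c$ for
each $c\in\prod_{i\in I}A_i$. Let $v_i$ be the assignment in $\bA_i$ given by
$\vec x\mapsto\vec a_i$ and $y_c\mapsto c(i)$. Let $\Lambda$ be the set of
$\cL$-literals in these variables, or of the atomic ones if $S$ is positive.
For finite $\Delta\subseteq\Lambda$ put
\[
\delta_i^{\Delta}=(x_1=x_1)\wedge\bigwedge\{\lambda\in\Delta:\bA_i\vDash\lambda[v_i]\},
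\qquad
\varphi_{\Delta}(\vec x)=\exists\vec y\,\bigvee_{i\in I}\delta_i^{\Delta},
\]
where $\vec y$ lists the $y_c$ occurring in $\Delta$. There are only finitely
many distinct disjuncts, so $\varphi_\Delta$ is a formula, and by (i) it holds
on $\cP^{*}$. Hence some $\theta_\Delta\in S$ holds on $\cP$ and implies
$\varphi_\Delta$: use Lemma \ref{horn} if $S$ is Horn, and take
$\varphi_\Delta$ itself if not.

Suppose that no $\theta_\Delta$ defines $R$. Then each $\varphi_\Delta$ is true
of a tuple outside $R$ in some member of $\cK$. So there are $i(\Delta)\in I$,
$\bB_\Delta\in\cK$ and an assignment $w_\Delta$ of all our variables such that
\begin{enumerate}
\item[(ii)] $\bB_\Delta\vDash\bigl(\delta_{i(\Delta)}^{\Delta}\wedge\lnot R(\vec x)\bigr)[w_\Delta]$.
\end{enumerate}
Take an ultrafilter $u$ on the set of all $\Delta$ which contains
$\{\Delta:\lambda\in\Delta\}$ for every $\lambda\in\Lambda$, and let
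$u'=\{X\subseteq I:\{\Delta:i(\Delta)\in X\}\in u\}$ be its image on $I$. Put
\[
\bA=\prod_{i\in I}\bA_i\Big/u'\in\Pu(\cK^{*}),\qquad
\bB=\prod_{\Delta}\bB_\Delta\Big/u\in\Pu(\cK),
\]
and let $v$ and $w$ be the assignments induced by the $v_i$ and the $w_\Delta$.
Then $v(\vec x)\in R^{\bA}$, $w(\vec x)\notin R^{\bB}$, and
\begin{enumerate}
\item[(iii)] $\bA\vDash\lambda[v]$ implies $\bB\vDash\lambda[w]$, for every
$\lambda\in\Lambda$.
\end{enumerate}
Indeed, if $\bA\vDash\lambda[v]$, then for $u$-almost all $\Delta$ we have both
$\lambda\in\Delta$ and $\bA_{i(\Delta)}\vDash\lambda[v_{i(\Delta)}]$, and for
these $\Delta$ (ii) gives $\bB_\Delta\vDash\lambda[w_\Delta]$.

Let $\bA_0\leq\bA_{\cL}$ be generated by the values of $v$. If $S$ is not open
then $A_0=A$, because $v(y_c)=c/u'$. By (iii), the rule
$t^{\bA}[v]\mapsto t^{\bB}[w]$, for $\cL$-terms $t$, is a well defined
homomorphism $\bA_0\to\bB_{\cL}$, and it is an embedding if $S$ is not
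positive. This $S$-map sends $v(\vec x)$ to $w(\vec x)$, contradicting (2).

For the moreover part it suffices to find $\bA$ in $\cK^{*}$ and $\bB$ in
$\cK$, up to isomorphism.

In case (a) there are only finitely many isomorphism types of substructures
with a generating $n$-tuple. So there is a finite set of atomic formulas to one
of which every atomic $\cL$-formula in $\vec x$ is equivalent in $\cK$, and
hence in $\cK^{*}$. Let $\Delta$ consist of these formulas, together with their
negations if $S$ is not positive. Then $\bA_{i(\Delta)}$ and $\bB_\Delta$, with
their assignments, already satisfy (iii), and can serve as $\bA$ and $\bB$.

In case (b) let $p_1,\dots,p_r$ be the points of $\cP$ up to isomorphism. As
the family in (i) take these points or, if $S$ is Horn, their products without
repeated factors. Then (i) holds, because repeating coordinates embeds one of
the latter in any given member of $\Pf(\cP)$. Now $\bA$ and $\bB$ are
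ultraproducts of finite structures of finitely many isomorphism types, so each
is isomorphic to one of its factors.
\end{proof}

The version for functions is a special case.

\begin{corollary}
\label{functions}Let $\cK$ be a class of $\cL'$-structures, let
$f_1,\dots,f_m\in\cL'-\cL$ be $n$-ary function symbols, and let $S$ be any of
the eight sets. The following are equivalent:
\begin{enumerate}
\item[(1)] Some formula in $S$ defines $\vec f$ in $\cK$.
\item[(2)] For all $\bA\in\Pu(\cK^{*})$, $\bB\in\Pu(\cK)$ and every $S$-map
$\sigma$ from $\bA$ to $\bB$, we have
$\sigma(\vec f^{\bA}(\vec a))=\vec f^{\bB}(\sigma(\vec a))$ whenever the
entries of $\vec a$ and of $\vec f^{\bA}(\vec a)$ lie in the domain of
$\sigma$.
\end{enumerate}
Moreover, $\Pu$ can be deleted in cases (a) and (b) of Theorem \ref{main}, with
$n+m$ in place of $n$.
\end{corollary}

\begin{proof}
We may assume $\cK\neq\emptyset$. Expand each member of $\cK$ by the graph $R$
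of $\vec f$, a non-empty $(n+m)$-ary relation. In products and ultraproducts
$R$ is again the graph of $\vec f$, and (2) says that $\sigma$ preserves $R$.
Apply Theorem \ref{main}.
\end{proof}

\subsection*{Comparison with the original statements}

The non-emptiness assumption in Theorem \ref{main} is tacit in \cite{cv}. It is
needed unless a false formula is counted as positive, since in the language of
pure equality every positive formula is true of constant tuples.

For the four sets that are not Horn, and for $[\bigwedge\At]$, our conditions
are those of \cite{cv}. For $[\exists\bigwedge\At]$, $\OpH$ and
$[\exists\OpH]$, the condition in \cite{cv} lets $\bB$, as well as $\bA$, range
over $\Pu\Pf(\cK)$. Call this the \emph{symmetric} condition. It implies (2),
so its sufficiency follows from our results, with or without $\Pu$. In fact, by
Theorem \ref{main} applied to $\Pf(\cK)$, it is equivalent to definability in
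$\Pf(\cK)$ by a formula of $S$.

A formula of $[\exists\bigwedge\At]$ is true at a product iff it is true at
every factor. If it defines $R$ in $\cK$, it therefore does so in $\Pf(\cK)$,
and we recover the whole statement of \cite{cv} for this set. For the other two
sets the symmetric condition is not necessary, so it has to be replaced by (2).

\begin{remark}
\label{counter}A function or relation definable by an open Horn formula need
not satisfy the symmetric condition, either for $\OpH$ or for $[\exists\OpH]$.
\end{remark}

\begin{proof}
Let $\cL=\emptyset$ and $\cK=\{\bA\}$, where $A=\{0,1\}$ and
$f^{\bA}(x)=1-x$. The Horn clause $x\neq z$ defines $f$. The permutation of
$A\times A$ which exchanges $(0,0)$ with $(0,1)$ and fixes the other two
elements is an $\cL$-automorphism of $\bA\times\bA$. It sends the pair
$((0,0),(1,1))$, which is in the graph of $f$, to $((0,1),(1,1))$, which is
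not.
\end{proof}

There is also a variant in \cite{cv} for \emph{strict} Horn formulas, those
with exactly one atomic disjunct in each clause. A structure is \emph{trivial}
if it has one element and all its relations are non-empty.

\begin{remark}
An open strict Horn $\cL$-formula defines $R$ in $\cK$ iff (2) of Theorem
\ref{main} holds for $S=\OpH$ and $(b,\dots,b)\in R^{\bB}$ whenever
$\bB\in\Pu(\cK)$ and $\{b\}$ is a trivial substructure of $\bB_{\cL}$.
\end{remark}

\begin{proof}
An open Horn formula is true in a trivial structure iff it is strict. This
gives necessity. For sufficiency, add to $\cP$ the point of a trivial
$\cL'$-structure in the proof of Theorem \ref{main}. The $\theta_\Delta$ are
then strict. The only new possibility is that $\bA$ is trivial, and then its
image in $\bB$ violates the added condition.
\end{proof}

For the graph of $\vec f$ the added condition follows from the symmetric one,
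applied to the embedding $c\mapsto(b,c)$ of $\bB_{\cL}$ into
$(\bB\times\bB)_{\cL}$. So sufficiency in the strict case of
\cite[Theorem 9]{cv} is covered too.

\section{Term interpolation}

A term $M(x_0,\dots,x_d)$, with $d\geq2$, is a \emph{near-unanimity term} for
$\cK$ if, in every member of $\cK$, it takes the value $a$ whenever at least
$d$ of its arguments equal $a$. For $d=2$ it is a \emph{majority term}. A term
$t$ \emph{represents} $f$ in $\cK$ if $\cK\vDash f(\vec x)=t(\vec x)$.

In \cite{cv} the Baker-Pixley Theorem \cite{bp} is extended to locally finite
classes with a majority term and, by means of global subdirect products, to
certain arithmetical classes. The general case is left there as a question.
Vaggione \cite{va} settled it using sheaf representations and the definability
results. Kearnes and Szendrei \cite{ks} gave another proof for a single
algebra, by first characterizing interpolation in ultrapowers through finite
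covers. A short proof for classes is given in \cite{cv2}; we have not been able
to consult it, and make no comparison with it. A counterpart for systems of
congruences appears in \cite{ca}.

The proof below uses no sheaves, definability results or finite covers.
Applying $M$ to $d+1$ approximations of $f$ is the idea of Baker and Pixley. We
do this once, modulo a maximal ideal, and the ideal takes the place of both
their induction and the passage from finite to infinite sets.

\begin{theorem}
\label{bp}Let $f\in\cL'-\cL$ be an $n$-ary function symbol, $n\geq1$, and let
$\cK$ be a class of $\cL'$-algebras with a near-unanimity $\cL$-term
$M(x_0,\dots,x_d)$. The following are equivalent:
\begin{enumerate}
\item[(1)] Some $\cL$-term represents $f$ in $\cK$.
\item[(2)] For all $\bB_1,\dots,\bB_d\in\Pu(\cK)$, every subalgebra of
$(\bB_1\times\dots\times\bB_d)_{\cL}$ is closed under $f$.
\end{enumerate}
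Moreover, $\Pu$ can be deleted from (2) if there are finitely many $n$-ary
$\cL$-terms up to equivalence in $\cK$.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Identities persist in ultraproducts and products.

(2)$\Rightarrow$(1). Suppose (1) fails. Choose points $(\bA_i,\vec a_i)$,
$i\in I$, with $\bA_i\in\cK$, such that for every $\cL$-term $t(\vec x)$ the
set
\[
D(t)=\{i\in I:t^{\bA_i}(\vec a_i)\neq f^{\bA_i}(\vec a_i)\}
\]
is non-empty. By Zorn's lemma there is an ideal $\cJ$ of subsets of $I$ which
is maximal among those having no $D(t)$ as a member.

There are no $d+1$ pairwise disjoint subsets $X_0,\dots,X_d$ of $I$ outside
$\cJ$. Otherwise maximality gives terms $t_j$ with $D(t_j)-X_j\in\cJ$. At an
index outside all the sets $D(t_j)-X_j$, at most one $t_j$ differs from $f$.
Hence
\[
D(M(t_0,\dots,t_d))\subseteq\bigcup_{j=0}^{d}(D(t_j)-X_j)\in\cJ,
\]
which is impossible.

Since $I\notin\cJ$, we can thus partition $I$ into sets $X_1,\dots,X_r$ outside
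$\cJ$ with $r$ as large as possible, and $1\leq r\leq d$. No $X_j$ splits into
two sets outside $\cJ$, so $u_j=\{Y\subseteq I:X_j-Y\in\cJ\}$ is an
ultrafilter. Let $(\bB_j,\vec b_j)$ be the ultraproduct of our points modulo
$u_j$, and repeat the last one until there are $d$ of them. Apply (2) to the
$\cL$-subalgebra generated by the $n$-tuple of the product of these $d$ points.
This gives an $\cL$-term $t$ that agrees with $f$ at every $\vec b_j$. That is,
$X_j\cap D(t)\in\cJ$ for $j=1,\dots,r$. Then $D(t)\in\cJ$, a contradiction.

For the moreover part take $I$ finite. Each $\bB_j$ is then isomorphic to some
$\bA_i$.
\end{proof}

With $d=2$, the moreover part gives the locally finite result
\cite[Theorem 34]{cv}. Every arithmetical variety has a majority term
\cite{pi}, so we also obtain \cite[Theorem 36]{cv}, without its hypothesis on
finitely subdirectly irreducible algebras.

\end{document}
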